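\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Local Spin Hamiltonians for $2+1$D SU(2) Lattice Gauge Theory on a Honeycomb Lattice at Any Electric Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At the truncation $j_{\max}=\frac12$, SU(2) gauge theory on a honeycomb lattice is known to be a local qubit model with no unphysical states. We construct such a model for every $j_{\max}$. Its Hilbert space contains all gauge invariant states with $j\le j_{\max}$ and none with $j>j_{\max}+\frac12$. The margin is necessary: for a sharp truncation at $j_{\max}\ge1$, every encoding without unphysical states makes the electric energy of some link nonlocal. A fixed relative margin gives an interaction range independent of $j_{\max}$. With a larger margin we obtain the map in closed form, using fewer qubits in the bulk than the link-by-link encoding. For SU($N$) with a truncation at the vertices and relative margin $\delta$, we show that the optimal range is of order $\sqrt{\log(2/\delta)}$.
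\end{abstract}

\section{Introduction}

Quantum computers may give access to the real-time dynamics of gauge theories, which the sign problem hides from Monte Carlo methods. A simulation starts from a lattice Hamiltonian \cite{KS}, truncates the gauge field and stores it in finite registers. Gauss's law then usually rules out most states of these registers, so that noise and algorithmic errors can take the computation out of the physical Hilbert space.

The standard ways of solving the non-Abelian Gauss's law either leave some constraints or give up locality. The loop-string-hadron formulation keeps an Abelian constraint on each link \cite{LSH}, and the plaquette bases of Ref.~\cite{CBB} contain unphysical states. Canonical transformations lead to nonlocal spin models \cite{MS}, or to local ones with new constraints \cite{MR}. There are also negative results. Canonical transformations to plaquette variables cannot be local \cite{Gar}, and the dimension of the physical Hilbert space can forbid a local factorization \cite{Hat}. In $1+1$ dimensions with fermions, every encoding without unphysical states is nonlocal \cite{Li}.

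M\"uller and Yao found an exception \cite{MY}. They mapped SU(2) gauge theory on a honeycomb lattice, truncated at $j_{\max}=\frac12$, bijectively onto a local model with one qubit per plaquette. Spin Hamiltonians have since been obtained for SU(3) \cite{CMY} and for SU(2) in three spatial dimensions \cite{LY}, again at the minimal truncation. At that truncation Gauss's law only expresses the conservation of center flux. Weaker couplings require a larger $j_{\max}$, where triangle inequalities must be solved as well.

Here we remove the restriction to the minimal truncation in two spatial dimensions. We call a set of physical states a spin model if it can be labeled locally by independent registers, and we prove four results.
\begin{enumerate}
\item For $2j_{\max}+1=2^q$ there is a closed-form spin model that contains all states with $j\le j_{\max}$. It uses $15q-2$ qubits per five plaquettes, against $15q$ for the constrained link-by-link encoding (Theorem~\ref{th:closed}).
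\item For every $j_{\max}$ there is a qubit spin model between the truncations $j_{\max}$ and $j_{\max}+\frac12$. Between $j_{\max}$ and $(1+\delta)j_{\max}$ the range is $O(1/\delta)$, uniformly in $j_{\max}$ and in the volume (Theorem~\ref{th:main}).
\item The sharp truncation is itself a spin model only for $j_{\max}=\frac12$. For $j_{\max}\ge1$ the range is at least $L/2-2$ on an $L\times L$ lattice (Theorem~\ref{th:nogo}).
\item For SU($N$) with a truncation at the vertices, the optimal range is of order $\sqrt{\log(2/\delta)}$ (Theorem~\ref{th:sun}).
\end{enumerate}

Several ingredients have precedents. We treat the center flux by planar duality \cite{Weg}, as in Refs.~\cite{MY,CMY}. Splitting a fusion space into factors and regrouping them is used for anyon chains with integer quantum dimensions in Ref.~\cite{WIS}, and general anyon chains factorize once infinite-dimensional ancillas are added \cite{BJ}. With finite registers the dimensions must match exactly. We achieve this by spending a small surplus of entropy, an idea familiar from Krieger's embedding theorem \cite{Kri}. Our lower bounds start from correlations in the maximally mixed state, as in Ref.~\cite{Li}.

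Section~\ref{sec:su2} treats SU(2) with a truncation on the links. Section~\ref{sec:sun} treats SU($N$) with a truncation at the vertices. Section~\ref{sec:end} summarizes the results and their limitations.

\section{2+1D SU(2) Gauge Theory at Any Truncation}
\label{sec:su2}

\subsection{Kogut-Susskind Hamiltonian and Spin Models}
\label{sec:setup}

We draw the honeycomb lattice as a brick wall. The vertices are $(x,y)\in\mathbb Z^2$. All horizontal links are present, and $(x,y)$ is joined to $(x,y+1)$ when $x+y$ is even. Distances are measured in the maximum norm, and a link is located at its midpoint. Unless stated otherwise, the system $\Lambda$ consists of $L\times L$ vertices with the closed boundary condition: links leaving $\Lambda$ have $j=0$.

Write $n_e=2j_e$. The physical Hilbert space has an orthonormal basis of spin networks $|n\rangle$. These are the labelings in which the three labels at each vertex obey
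\begin{equation}
a+b+c\ \text{even},\qquad |b-c|\le a\le b+c .
\label{gauss}
\end{equation}
In lattice units and up to a constant, the Hamiltonian is \cite{MY}
\begin{equation}
H=\frac{3\sqrt3\,g^2}{16}\sum_e n_e(n_e+2)-\frac{4\sqrt3}{9g^2}\sum_p W_p .
\label{H}
\end{equation}
The plaquette operator $W_p$ changes each of the six labels of $p$ by $\pm1$. Its amplitude is a product of six $6j$ symbols and simple prefactors, given in Ref.~\cite{MY}. We only need the fact that it depends on the twelve links touching $p$ and on no others.

Let $X_M$ be the set of spin networks with all $n_e\le M$, so that $M=2j_{\max}$. For a finite set $K$ of spin networks, let $H_K$ be the projection of $H$ onto the span of $K$. If $X_M\subset K\subset X_{M'}$, the min-max principle gives
\begin{equation}
E_i(H_{X_{M'}})\le E_i(H_K)\le E_i(H_{X_M}),\qquad i\le|X_M|,
\label{interlace}
\end{equation}
for the eigenvalues in increasing order. Every level of $H_K$ is therefore at least as accurate as at the sharp truncation $M$.

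We call $K$ a \emph{spin model of range $r$} if there are finite registers, placed at points of the plane, and a bijection $z\mapsto n(z)$ from \emph{all} register configurations onto $K$, such that:
\begin{itemize}
\item[(i)] each label depends only on the registers within distance $r$ of it;
\item[(ii)] if two members of $K$ differ only inside a rectangle, their registers differ only within distance $r$ of that rectangle.
\end{itemize}
The map of Ref.~\cite{MY} makes $X_1$ a spin model in this sense.

\begin{lemma}\label{lem:local}
Let an operator $O$ change only labels inside a rectangle $Q$, with amplitudes that depend only on the labels in $Q$. In a spin model of range $r$, the projection of $O$ acts only on registers within distance $3r$ of $Q$.
\end{lemma}
\begin{proof}
The element $\langle n(z')|O|n(z)\rangle$ vanishes unless the two networks agree outside $Q$. By (ii) this requires $z=z'$ beyond distance $r$ from $Q$. Once that is imposed, the networks agree beyond distance $2r$ by (i). The remaining conditions and the amplitude involve only labels within $2r$ of $Q$, and hence only registers within $3r$.
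\end{proof}

Thus $H_K$ is a sum of local terms on a tensor product in which every state is physical. The lemma also gives the representation of Wilson loops.

Our constructions cut the vertices of $\Lambda$ into rectangular \emph{blocks}. A link joining two blocks is a \emph{cut link}, and a plaquette not contained in one block is a \emph{seam plaquette}. The links leaving a block are its \emph{legs}. A \emph{filling} is a labeling of the inner links of a block that obeys Eq.~\eqref{gauss} for given leg labels. Fillings exist only if the legs are \emph{neutral}, meaning that their labels have an even sum.

Neutrality is solved by duality. The parities $\tau_e=n_e \bmod 2$ form closed loops. Hence
\begin{equation}
\tau_e=\sigma_p-\sigma_{p'} \pmod 2
\label{dual}
\end{equation}
for unique Ising spins $\sigma_p$ that vanish outside $\Lambda$, where $p,p'$ are the plaquettes next to $e$. Now contract each block to a point. This gives a connected planar graph whose edges are the cut links and whose bounded faces are the seam plaquettes. The parities of the cut links that make all blocks neutral therefore correspond bijectively to \emph{arbitrary} spins on the seam plaquettes. These spins satisfy (ii), because a plaquette outside a rectangle can be joined to infinity without crossing a link in the rectangle.

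\subsection{Map to Spin Model in Closed Form}
\label{sec:closed}

Take as a block two adjacent plaquettes, with vertices $\{0,\dots,4\}\times\{0,1\}$. Its translates by $(0,2)$ and $(5,1)$ tile the vertices of the lattice. Per block there are $11$ inner links, $4$ cut links and $3$ seam plaquettes, so a unit cell has $15$ links and $5$ plaquettes. In this subsection $\Lambda$ is any connected union of such blocks without holes.

A block consists of a central link, with label $c$, and two arcs joining its ends. The first arc has labels $f_0,\dots,f_4$, with a leg $a_i$ between $f_{i-1}$ and $f_i$. Define
\begin{equation}
m_i=f_i-f_{i-1},\qquad \alpha=\sum_{i=1}^4m_i,\qquad P=\frac{f_0+f_4}{2}\in\frac\alpha2+\mathbb Z .
\end{equation}
Primes denote the same quantities for the second arc, traversed from the same end. The labels are recovered from
\begin{equation}
f_i=P+\frac12\sum_{l\le i}m_l-\frac12\sum_{l>i}m_l .
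\label{arc}
\end{equation}

At the vertex with leg $a_i$, Gauss's law requires
\begin{equation}
|m_i|\le a_i,\qquad m_i\equiv a_i \pmod 2,
\label{mcond}
\end{equation}
and $f_{i-1}+f_i\ge a_i$. By Eq.~\eqref{arc}, the four conditions of the last type amount to
\begin{equation}
P\ge P_*\equiv\frac12\max_{1\le i\le4}\Big(a_i-\sum_{l<i}m_l+\sum_{l>i}m_l\Big).
\end{equation}
For neutral legs $\alpha+\alpha'$ is even, so both ends of the central link demand the same parity of $c$. Their triangle inequalities combine into
\begin{equation}
|P-P'|+\tfrac12|\alpha-\alpha'|\ \le\ c\ \le\ P+P'-\tfrac12|\alpha+\alpha'| .
\end{equation}
The left side equals $\max(|f_0-f_0'|,|f_4-f_4'|)$ and has the required parity. We can thus write
\begin{equation}
c=|P-P'|+\tfrac12|\alpha-\alpha'|+2t,\qquad t=0,1,2,\dots
\label{central}
\end{equation}
The upper bound on $c$ becomes $\min(P,P')\ge t+\mu$, where $\mu=\frac12\max(|\alpha|,|\alpha'|)$. The numbers $P,P',P_*,P_*',\mu$ all differ by integers. The general solution is therefore
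\begin{equation}
P=\max(P_*,t+\mu)+\xi,\qquad P'=\max(P'_*,t+\mu)+\xi',
\label{offsets}
\end{equation}
with independent nonnegative integers $t,\xi,\xi'$.

It remains to solve Eq.~\eqref{mcond}. A leg leaving $\Lambda$ has $a=m=0$. A cut link with label $a$ and parity $\tau\in\{0,1\}$ receives one difference from each of its ends, say $m$ and $\tilde m$. The general solution is
\begin{equation}
m=2u+\tau,\qquad \tilde m=2\tilde u+\tau,\qquad a=\max(|m|,|\tilde m|)+2s,
\label{cutlink}
\end{equation}
with independent integers $u,\tilde u$ and $s\ge0$. Each step is invertible. All spin networks are thus labeled bijectively by $\sigma$ on the seam plaquettes, $(u,\tilde u,s)$ on the cut links and $(t,\xi,\xi')$ on the blocks. We now truncate these variables instead of the link labels.

\begin{theorem}\label{th:closed}
Let $\Omega=M+1=2^q$ with $q\ge1$, and let $K$ be defined by
\begin{equation}
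-\tfrac\Omega2\le u,\tilde u<\tfrac\Omega2,\qquad 0\le s,t<\tfrac\Omega2,\qquad 0\le\xi,\xi'<\Omega .
\label{box}
\end{equation}
Then $X_M\subset K\subset X_{7\Omega}$. The set $K$ is a spin model with $15q-2$ qubits per bulk unit cell, and its range is independent of $q$ and $\Lambda$.
\end{theorem}
\begin{proof}
The labels of a block are computed from its own variables, those of its cut links and the adjacent seam spins. This gives (i). Every variable other than $\sigma$ is computed from the labels touching one or two blocks, which gives (ii). Each block and each cut link needs $3q-1$ qubits, for a total of $5(3q-1)+3$ per cell.

In $X_M$ we have $|m|,|\tilde m|,2s\le a\le M$, $2t\le c\le M$, $\xi\le P\le M$ and $\xi'\le P'\le M$. These bounds imply Eq.~\eqref{box}. Conversely, Eq.~\eqref{box} gives $|m|\le\Omega$ and $a\le2\Omega$. Then $P_*,P_*'$ and $t+\mu$ are at most $\frac52\Omega$, so $P,P'\le\frac72\Omega$. Hence $f_i,f_i'\le\frac{11}2\Omega$ and $c\le P+P'\le7\Omega$.
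\end{proof}

For example, let all variables vanish except those of one block. Then $(t,\xi,\xi')=(0,1,0)$ is a $j=\frac12$ loop around one plaquette, and $(0,1,1)$ is the loop around both. The value $(1,0,0)$ is the latter loop with $j=1$ on the central link.

The spin Hamiltonian is now explicit. Its electric part is Eq.~\eqref{H} with the labels given by Eqs.~\eqref{dual}, \eqref{arc} and \eqref{central}--\eqref{cutlink}. A magnetic term shifts six labels by $\pm1$ with the usual amplitude, and the transition is kept if the new variables obey Eq.~\eqref{box}. The conversions needed for one term take a fixed number of additions and comparisons of $(q+O(1))$-bit integers.

\subsection{Map to Spin Model with Truncation between $j_{\max}$ and $j_{\max}+\frac12$}
\label{sec:main}

The closed-form model contains some states well above the cutoff. Larger blocks reduce this margin to the smallest possible step.

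\begin{theorem}\label{th:main}
Let $1\le M<M'\le2M$, $\delta=(M'-M)/M$ and $\ell=\lceil1300/\delta\rceil$. For every $L\ge\ell$ there is a spin model $K$, made of qubits and of range at most $3\ell$, such that $X_M\subset K\subset X_{M'}$.
\end{theorem}

The case $M'=M+1$ is the margin of half a unit of spin. We first reduce the theorem to a counting problem, then estimate the counts, and finally choose the registers.

\subsubsection{Reduction to Counting}

Let $F_M(R;a)$ be the number of fillings of $R$ with leg labels $a$ and all labels at most $M$. It vanishes if a leg exceeds $M$.

Fix a label set $S$ with $\{0,\dots,M\}\subset S\subset\{0,\dots,M'\}$. We call two positive integer functions $w,\tilde w$ on $S$ \emph{balanced} if
\begin{equation}
\Delta=\sum_{a\in S,\ a\equiv\tau}w(a)\,\tilde w(a)
\label{balance}
\end{equation}
does not depend on the parity $\tau$. Attach $w$ to one end of each cut link and $\tilde w$ to the other. Write $w_{R,e}$ for the function attached to the end of $e$ that lies in $R$.

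\begin{lemma}\label{lem:block}
Let $w,\tilde w$ be balanced. Suppose that each block $R$ has a positive integer $\Delta_R$ such that
\begin{equation}
F_M(R;a)\ \le\ \Delta_R\prod_e w_{R,e}(a_e)\ \le\ F_{M'}(R;a)
\label{sandwich}
\end{equation}
for all neutral labelings $a$ of its cut links by elements of $S$. Then there is a spin model $X_M\subset K\subset X_{M'}$ with registers of sizes $\Delta_R$, $\Delta$ and $2$. Its range is at most the largest block side plus two.
\end{lemma}
\begin{proof}
For each $R$ and $a$, order the fillings by their largest label, breaking ties lexicographically. Keep the first $\Delta_R\prod_e w_{R,e}(a_e)$ of them. Let $K$ consist of the networks that have cut labels in $S$ and a kept filling in every block. Equation~\eqref{sandwich} gives $X_M\subset K\subset X_{M'}$.

Write the position of a kept filling in its list in mixed radix. This gives one digit with $\Delta_R$ values, and one digit with $w_{R,e}(a_e)$ values for each cut link $e$. The first digit is the block register. Hand each of the others to its cut link.

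A cut link now holds a label $a$ and two digits, with $w(a)$ and $\tilde w(a)$ values. For either parity there are exactly $\Delta$ such triples, and we number them by a link register. The parities are supplied by the seam spins. This is a bijection between $K$ and all register configurations. Properties (i) and (ii) follow as in Theorem~\ref{th:closed}.
\end{proof}

\subsubsection{Number of Fillings}

We need two estimates. The first shows that the count factorizes over the legs, up to a factor that does not depend on $M$.

\begin{lemma}\label{lem:count}
Let $G$ be a connected graph that is trivalent when its legs are included. Let it have $E$ inner links and $\gamma\ge2$ independent loops. For neutral legs $a_i\le M$,
\begin{equation}
6^{-E}\ \le\ \frac{F_M(G;a)}{(M+1)^{3\gamma-3}\prod_i(a_i+1)}\ \le\ 1 .
\end{equation}
The upper bound holds for $M\ge1$ and the lower bound for $M\ge2$.
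\end{lemma}
\begin{proof}
Suppose a vertex has two legs $a\ge b$. Remove it and treat its third link as a leg $c$, which is summed over. This preserves $\gamma$ and neutrality. The sum of $c+1$ over the allowed $c\le M$ is at most $(a+1)(b+1)$. The terms with $c\le a$ alone give
\[
(\lfloor b/2\rfloor+1)(a+1-\lceil b/2\rceil)\ge\tfrac14(a+1)(b+1).
\]
By induction we may therefore assume that no vertex has two legs.

Then $G$ has $2\gamma-2$ vertices without legs. They are joined by $3\gamma-3$ paths whose inner vertices carry one leg each. Along a path, the first label has at most $M+1$ values, and the label following a leg $a$ has at most $a+1$. This proves the upper bound.

For the lower bound, fix parities of the inner links that make every vertex even. They exist because $G$ is connected and the legs are neutral. Use only labels of these parities in $I=[M/2,M]\cap\mathbb Z$, and note that $|I|\ge\max(2,(M+1)/2)$. Any three labels in $I$ obey the triangle inequalities. At a leg $a$, the condition $b+c\ge a$ holds for all $b,c\in I$, so only $|b-c|\le a$ remains.

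In an interval of at least two integers, each parity makes up at least one third. The first label of a path thus has at least $(M+1)/6$ values. After a leg $a\ge1$, the next label lies in $I\cap[b-a,b+a]$, which has at least $\min(a+1,|I|)$ elements. It therefore has at least $(a+1)/6$ values. After a leg $a=0$ it has one value. Multiplying over all links proves the claim.
\end{proof}

The second estimate shows that raising the cutoff gains entropy in proportion to the area. If $G$ contains $\nu$ plaquettes with no common vertices, then
\begin{equation}
F_{M'}(G;a)\ \ge\ \Big(\frac{M'+1}{M+1}\Big)^{\nu}F_M(G;a).
\label{gain}
\end{equation}
To see this, fix the six legs of one plaquette. Adding $1$ to all six of its labels preserves Eq.~\eqref{gauss}, so its fillings fall into disjoint rays. A ray that meets the cutoff $M$ has at most $M+1$ members within that cutoff, and exactly $M'-M$ further members within the cutoff $M'$. This proves Eq.~\eqref{gain} for one plaquette. In general, fix labels at most $M$ on all links outside the $\nu$ plaquettes, multiply the $\nu$ inequalities, and sum over the fixed labels.

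\subsubsection{Choice of Registers}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Cut $\Lambda$ into rectangles with sides between $\ell$ and $2\ell$. Each block $R$ has at most $8\ell$ legs. Split it into a frame $R_1$, made of the two outermost layers of vertices, and an interior $R_0$. The frame is connected, with $\gamma_1\ge2$ loops and at most $24\ell$ inner links. Every $4\times2$ rectangle of vertices contains a plaquette. The interior therefore contains at least $\lfloor\frac{\ell-4}4\rfloor\lfloor\frac{\ell-4}2\rfloor\ge\ell^2/9$ plaquettes with no common vertices.

Let $b$ denote the labels of the links between frame and interior, so that
\[
F_M(R;a)=\sum_bF_M(R_1;a,b)\,F_M(R_0;b).
\]
Only neutral $b$ contribute. Define the positive integer
\begin{equation}
Z=(M+1)^{3\gamma_1-3}\sum_bF_M(R_0;b)\prod_i(b_i+1),
\end{equation}
which does not depend on $a$. Apply Lemma~\ref{lem:count} to the frame and Eq.~\eqref{gain} to the interior, using $(M'+1)/(M+1)\ge1+\delta/2$. For all neutral $a$ with entries at most $M'$, we obtain
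\begin{align}
F_M(R;a)&\le Z\prod_e(a_e+1),\label{up}\\
F_{M'}(R;a)&\ge 6^{-24\ell}\,(1+\delta/2)^{\ell^2/9}\,Z\prod_e(a_e+1).\label{low}
\end{align}

Let $S$ run from $0$ to whichever of $M$ and $M+1$ is odd. With $w_i=2i+2$, set
\[
w(2i)=w(2i+1)=w_i,\qquad \tilde w(2i)=\tilde w(2i+1)=w_i+x_i,
\]
where the integers $x_i$ obey $0\le x_i\le w_i$. These functions are balanced and lie between $a+1$ and $4(a+1)$. Since the $w_i$ are $2,4,6,\dots$, the sum $\sum_ix_iw_i$ takes every even value from $0$ to $\sum_iw_i^2$. We can therefore choose the $x_i$ so that $\Delta=\sum_iw_i(w_i+x_i)$ is a power of two. Let $\Delta_R$ be the power of two in $[Z,2Z)$.

The first inequality of Eq.~\eqref{sandwich} follows from Eq.~\eqref{up}. The second follows from Eq.~\eqref{low} provided that
\begin{equation}
2\cdot4^{8\ell}\cdot6^{24\ell}\le(1+\delta/2)^{\ell^2/9}.
\end{equation}
The logarithm of the left side is less than $55\ell$. That of the right side is at least $0.4\,\delta\ell^2/9>57\ell$. Lemma~\ref{lem:block} now applies, and all register sizes are powers of two.
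\end{proof}

\subsubsection{Periodic Boundary Condition}

The boundary condition entered only through Eq.~\eqref{dual}. On a large torus tiled by blocks, that equation has a solution in the sector with no center flux around either cycle. The solution is unique up to a flip of all spins. Theorems~\ref{th:closed} and~\ref{th:main} then map this sector onto the states that are even under the flip of all seam spins. This is the same global redundancy as at $j_{\max}=\frac12$ \cite{MY}.

\subsection{Obstruction at Sharp Truncation $j_{\max}\ge1$}
\label{sec:nogo}

For lower bounds we allow more general encodings. Following Ref.~\cite{Li}, we say that $K$ has \emph{readout radius} $r$ if some unitary maps its span onto a tensor product of registers such that the electric energy of each link acts only within distance $r$ of that link. The registers may have any finite dimension, and the unitary need not preserve a basis. A spin model of range $r$ has readout radius $r$.

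The normalized trace factorizes over disjoint sets of registers. Applying this to spectral projectors of the electric energies gives the following property.
\begin{quote}
(I) If $K$ has readout radius $r$, the electric energies on two sets of links more than $2r$ apart are independent under the uniform distribution on $K$.
\end{quote}

\begin{theorem}\label{th:nogo}
For $M\ge2$ and $L\ge5$, any readout radius of $X_M$ obeys $r\ge L/2-2$.
\end{theorem}
\begin{proof}
Consider one horizontal row of vertices. Let $T(v,v')$ be the number of its fillings when the vertical links at even $x$ carry labels $v$ and those at odd $x$ carry labels $v'$. Let $v_*$ equal $1$ at $x=2,4$ and vanish elsewhere. Let $v_*'$ equal $1$ at $x=1,3$ and vanish elsewhere. Then
\begin{equation}
\begin{pmatrix}T(0,0)&T(0,v_*')\\ T(v_*,0)&T(v_*,v_*')\end{pmatrix}
=\begin{pmatrix}1&1\\1&2\end{pmatrix}.
\label{minor}
\end{equation}
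The last entry counts the horizontal labels $(1,0,1)$ and $(1,2,1)$, and it is here that $M\ge2$ is used.

Let $v_y$ be the labels of the vertical links between rows $y$ and $y+1$. Let $2m+2$ be the largest even number below $L$, so that $m\ge\max(1,L/2-2)$. The number of networks with $v_2=v$ and $v_{2m+2}=\bar v$ is
\[
\phi(v)\,(TT^{\mathsf T})^m(v,\bar v)\,\bar\phi(\bar v),
\]
where $\phi$ and $\bar\phi$ count the fillings below and above. By Eq.~\eqref{minor}, both are positive at $0$ and at $v_*$.

Suppose that $r<m$. By (I), this number is a function of $v$ times a function of $\bar v$. The $2\times2$ submatrix of $(TT^{\mathsf T})^m$ on $\{0,v_*\}$ is then singular. Hence $\psi^{\mathsf T}(TT^{\mathsf T})^m\psi=0$ for some real $\psi\ne0$ supported on $\{0,v_*\}$. Since $TT^{\mathsf T}$ is positive semidefinite, this forces $T^{\mathsf T}\psi=0$. That contradicts Eq.~\eqref{minor}, whose rows are linearly independent.
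\end{proof}

A single register at the center of $\Lambda$ has readout radius at most $L/2$. For the sharp truncation, no encoding improves on this trivial one by more than two lattice units.

\section{Optimal Range for SU($N$) with Vertex Truncation}
\label{sec:sun}

\subsection{Truncation and Number of Fillings}

Instead of bounding each link, one can require $j_1+j_2+j_3\le k$ at each vertex. This selects the same labels as the $q$-deformed theory \cite{ZGZ}, but we keep the undeformed Hamiltonian.

The truncation extends to SU($N$). A spin network now has an irreducible representation on each oriented link and an invariant tensor at each vertex. At level $k$ we keep the representations whose Dynkin labels sum to at most $k$. We decompose them under the SU(2) subgroup of the highest root, and keep the invariant tensors that vanish on all components with $j_1+j_2+j_3>k$. These subspaces increase with $k$, and their dimensions are the level-$k$ fusion coefficients \cite{Bea}. Choose orthonormal bases adapted to them, and let $Y_k$ be the resulting set of spin networks. For $N=2$ and $3$, the set $Y_1$ is the minimal truncation of Refs.~\cite{MY,CMY}. In the definition of a spin model, vertex labels are treated like link labels.

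In this section $c$ and $C$ denote positive constants that depend only on $N$, and registers may have any finite size.

\begin{theorem}\label{th:sun}
Let $1\le k<k'\le2k$ and $\delta=(k'-k)/k$. For every $L$ there is a spin model $Y_k\subset K\subset Y_{k'}$ of range at most $C\sqrt{\log(2/\delta)}$. Conversely, if $Y_k\subset K\subset Y_{k'}$ has readout radius $r$, then
\begin{equation}
r+1\ge c\,\min\big(L,\sqrt{\log(2/\delta)}\big).
\end{equation}
\end{theorem}

We use the following standard facts \cite{Ver,DMS}. The fusion coefficients are $\sum_\mu S_{\lambda_1\mu}S_{\lambda_2\mu}S_{\lambda_3\mu}/S_{0\mu}$, where the modular matrix is symmetric and unitary, with $S_{\bar\lambda\mu}=S_{\lambda\mu}^*$. The quantum dimensions $d_\lambda=S_{\lambda0}/S_{00}\ge1$ satisfy $|S_{\lambda\mu}/S_{0\mu}|\le d_\lambda$. We put $D_k^2=\sum_\lambda d_\lambda^2=S_{00}^{-2}$.

Let $h=k+N$, and let $b_1,\dots,b_{N-1}$ be the Dynkin labels of $\lambda$ plus one. Put $b_N=h-b_1-\dots-b_{N-1}\ge1$. Then
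\begin{equation}
d_\lambda=\prod_{1\le i<j\le N}\frac{\sin[\pi(b_i+\dots+b_{j-1})/h]}{\sin[\pi(j-i)/h]},\qquad
D_k=\frac{\sqrt{Nh^{N-1}}}{\prod_{i<j}2\sin[\pi(j-i)/h]},
\label{qdim}
\end{equation}
and $d_\lambda$ is invariant under cyclic rotations of the $b_i$.

The simple currents are exactly the $N$ weights $\mu=k\omega_l$, where $\omega_0=0$ and the other $\omega_l$ are the fundamental weights \cite{Fuc}. They have $d_\mu=1$ and $S_{\lambda\mu}/S_{0\mu}=d_\lambda e^{\pm2\pi i l\tau(\lambda)/N}$, where $\tau$ is the $N$-ality and the sign is a convention. For any other $\mu$, the fusion of $\mu$ with $\bar\mu$ has at least two terms, so $d_\mu^2\ge2$.

Let $\mathcal F_k(G;a)$ count the level-$k$ fillings of a connected graph with $\gamma$ loops and outgoing legs $a_i$. Summing over the inner links by unitarity gives the Verlinde formula
\begin{equation}
\mathcal F_k(G;a)=D_k^{2\gamma-2}\sum_\mu d_\mu^{\,2-2\gamma}\prod_i\frac{S_{a_i\mu}}{S_{0\mu}} .
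\label{verlinde}
\end{equation}
Legs are now called neutral if their $N$-alities sum to zero modulo $N$.

\begin{lemma}\label{lem:ver}
For $\gamma\ge2$ and neutral legs allowed at level $k$,
\begin{equation}
\left|\frac{\mathcal F_k(G;a)}{N D_k^{2\gamma-2}\prod_i d_{a_i}}-1\right|\le C\,2^{-\gamma}.
\label{factor}
\end{equation}
Moreover, each $d_\lambda$ is nondecreasing in $k$, and $c\delta\le\log(D_{k'}/D_k)\le C\delta$.
\end{lemma}
\begin{proof}
Rotate the labels of $\mu$ so that $b_N$ is the largest. The angles in the numerator of Eq.~\eqref{qdim} are then at most $\pi(1-1/N)$, where $\sin x\ge cx$. Using $\sin x\le x$ in the denominator gives $d_\mu\ge c\,b_1\cdots b_{N-1}$. Hence $\sum_\mu d_\mu^{-2}\le C$ for all $k$.

Each simple current contributes $\prod_id_{a_i}$ to the sum in Eq.~\eqref{verlinde}. The other terms together have modulus at most $2^{2-\gamma}\sum_\mu d_\mu^{-2}\prod_id_{a_i}$. This proves Eq.~\eqref{factor}.

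Since $x\cot x$ decreases on $(0,\pi)$, each ratio of sines in $d_\lambda$ is nondecreasing in $h$. Each new level also adds representations, so $D_{k+1}>D_k$. By Eq.~\eqref{qdim}, $k\log(D_{k+1}/D_k)$ tends to $(N^2-1)/2$. This positive sequence therefore lies between two positive constants. Summing from $k$ to $k'-1$ proves the last claim.
\end{proof}

\subsection{Map to Spin Model}

We prove the first half of Theorem~\ref{th:sun}. Lemma~\ref{lem:block} holds with $\mathcal F_k,\mathcal F_{k'}$ in place of $F_M,F_{M'}$. In its proof, parity is replaced by $N$-ality, the seam spins take values in $\mathbb Z_N$, and fillings are ordered by the lowest level that allows them. The cut links carry the level-$k$ representations.

Write $D=D_k$, and let $d_\lambda$ refer to level $k$. We have $D^2\ge k+1$ and $k\ge1/\delta$. Define
\begin{equation}
w(\lambda)=\lceil kd_\lambda\rceil,\qquad
\Sigma_\tau=\sum_{\tau(\lambda)=\tau}w(\lambda)^2,\qquad
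\tilde w(\lambda)=w(\lambda)\prod_{\tau\ne\tau(\lambda)}\Sigma_\tau .
\end{equation}
These functions are balanced, with $\Delta=\prod_\tau\Sigma_\tau$.

Orthogonality of the simple-current columns of the modular matrix gives $\sum_{\tau(\lambda)=\tau}d_\lambda^2=D^2/N$ for each $\tau$. Also $kd_\lambda\le w(\lambda)\le(1+\delta)kd_\lambda$. Each of $w$ and $\tilde w$ therefore lies between $\kappa d_\lambda$ and $e^{2N\delta}\kappa d_\lambda$. Here $\kappa=k$ for $w$ and $\kappa=k(k^2D^2/N)^{N-1}$ for $\tilde w$. In both cases $\kappa\le D^{6N}$.

Take $\ell=\lceil C_0\sqrt{\log(2/\delta)}\rceil$, with $C_0$ large and depending only on $N$. If $L<\ell$, store $Y_k$ in one register. Otherwise use blocks with sides between $\ell$ and $2\ell$. Each has at most $8\ell$ legs and $\gamma\ge\ell^2/4$ loops. For large $C_0$, the error in Eq.~\eqref{factor} is at most $\delta/2$ at both levels. Set
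\begin{equation}
\Delta_R=\lceil x\rceil,\qquad x=\frac{(1+\delta/2)\,N D^{2\gamma-2}}{\prod_e\kappa_{R,e}},
\end{equation}
where $\kappa_{R,e}$ is the value of $\kappa$ for $w_{R,e}$. For large $C_0$ we have $x\ge D^{2\gamma-2-48N\ell}\ge D^2\ge1/\delta$, so $\Delta_R\le e^\delta x$.

With $U=ND^{2\gamma-2}\prod_ed_{a_e}$, Lemma~\ref{lem:ver} now gives
\begin{align}
\mathcal F_k(R;a)\ \le\ \Delta_R\prod_ew_{R,e}(a_e)&\le(1+\delta/2)\,e^{(16N\ell+1)\delta}\,U,\\
\mathcal F_{k'}(R;a)&\ge(1-\delta/2)\,e^{c(2\gamma-2)\delta}\,U .
\end{align}
Since $(1+\delta/2)/(1-\delta/2)\le e^{2\delta}$, condition \eqref{sandwich} holds once $c(2\gamma-2)\ge16N\ell+3$. This is true for large $C_0$, because $\gamma\ge\ell^2/4$. Lemma~\ref{lem:block} gives a spin model of range at most $2\ell+2$. \qed

\subsection{Lower Bound on the Range}

We prove the second half of Theorem~\ref{th:sun}. For $k=1$ we have $\delta=1$ and the bound is trivial, so let $k\ge2$. Put $\rho=2\lceil r\rceil+2$ and $s=\beta\rho$, where the integer $\beta\ge4$ will depend only on $N$. If $L<3s$, then $r+1\ge cL$ and we are done. Otherwise take concentric squares of vertices $O\subset A\subset B\subset\Lambda$ with sides $s$, $s+2\rho$ and $3s$.

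For a vertex set $G$, let $K(G)$ count the members of $K$ that are trivial on all links other than the inner links of $G$. The links touching $O$ are at least $\rho>2r$ away from the links that are not inner links of $A$. By (I), the probability that all links touching $O$ are trivial equals both $K(A\setminus O)/K(A)$ and $K(B\setminus O)/K(B)$. We also have $\mathcal F_k(G)\le K(G)\le\mathcal F_{k'}(G)$, with trivial legs understood. Therefore
\begin{equation}
\mathcal F_k(A\setminus O)\,\mathcal F_k(B)\ \le\ \mathcal F_{k'}(A)\,\mathcal F_{k'}(B\setminus O).
\label{cross}
\end{equation}

All four graphs are connected, and removing $O$ deletes the same vertices and links from $A$ and from $B$. By Eq.~\eqref{verlinde}, the power of $D_k$ on the left thus equals the power of $D_{k'}$ on the right. This power is at most $18s^2$.

With trivial legs, all terms of Eq.~\eqref{verlinde} are positive. For $B$ we keep only the simple currents. For $A\setminus O$, which has $\gamma_1\le12\beta\rho^2$ loops, we also keep the fundamental representation. It is not a simple current when $k\ge2$, and its quantum dimension is at most $N$. Both graphs on the right have at least $s^2/4$ loops, and we bound their counts by Lemma~\ref{lem:ver}. Equation~\eqref{cross} becomes
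\begin{equation}
1+N^{1-2\gamma_1}\le e^{C\delta s^2}\big(1+C2^{-s^2/4}\big)^2 .
\end{equation}
Taking logarithms gives
\begin{equation}
\tfrac12N^{-24\beta\rho^2}\le C\delta\beta^2\rho^2+C\,2^{-\beta^2\rho^2/4}.
\end{equation}
Fix $\beta$ so large that the last term is at most half of the left side for every $\rho\ge2$. Then $\delta\ge N^{-24\beta\rho^2}/(4C\beta^2\rho^2)$. This implies $\log(2/\delta)\le C'\rho^2$ with $C'$ depending only on $N$. Since $\rho\le4(r+1)$, the bound follows. \qed

\section{Conclusions}
\label{sec:end}

We have shown that local spin Hamiltonians without unphysical states exist at every truncation of $2+1$D SU(2) gauge theory on a honeycomb lattice. They require a soft edge of the truncation. A margin of half a unit of spin always suffices, and the case $j_{\max}=\frac12$ of Ref.~\cite{MY} is the only one that needs no margin. By Eq.~\eqref{interlace}, the additional states can only improve the energy levels, and on a finite lattice these converge to the Kogut-Susskind spectrum at every coupling as $j_{\max}\to\infty$. For the vertex truncation of SU($N$), we have determined the optimal range up to a constant factor.

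The results have several limitations. The constant in Theorem~\ref{th:main} is not optimized and is too large for practical use, so the closed-form model is the one suited to implementation. We do not know whether the dependence $1/\delta$ is optimal for the link truncation. Our models keep at most the translation symmetry of the block pattern. The lower bounds assume that the electric energy of each link stays local, and say nothing about encodings in which only the total Hamiltonian is local. Finally, Eq.~\eqref{dual} relies on planarity, and we have not treated three spatial dimensions.

\end{document}
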